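\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\EE{\mathbb{E}}
\def\Aa{\mathcal{A}}
\def\Ee{\mathcal{E}}
\def\Kk{\mathcal{K}}
\def\Mm{\mathcal{M}}
\def\Oo{\mathcal{O}}
\def\Pp{\mathcal{P}}
\def\Rr{\mathcal{R}}
\def\Ss{\mathcal{S}}
\def\Vv{\mathcal{V}}
\def\al{\alpha}
\def\be{\beta}
\def\el{\mathrm{el}}
\def\op{\mathrm{op}}
\def\Iso{\mathrm{Iso}}
\def\Map{\mathrm{Map}}
\def\Mon{\mathrm{Mon}}
\def\Alg{\mathrm{Alg}}
\def\LFib{\mathrm{LFib}}
\def\Sym{\mathrm{Sym}}
\def\Nil{\mathrm{Nil}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\setcounter{tocdepth}{1}

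\title{Homotopy algebras and the plus construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berger identified the operads over a hypermoment category $\CC$ with the monoids over its plus construction $\CC^+$. We show that this identification holds up to coherent homotopy and extends from operads to their algebras. No rigidity or extensionality is needed.

It follows that the algebras over a cofibrant replacement of the terminal $\CC$-operad have the same homotopy theory as the Segal monoids on $\CC$. Berger had suggested this for strongly extensional $\CC$. The comparisons of operads and of monoids come from equivalences of $\infty$-operads, so they hold in every symmetric monoidal $\infty$-category. As an application, the derived symmetrisation of the terminal operad takes wreath products to tensor products.
\end{abstract}

\maketitle
\tableofcontents

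\section*{Introduction}

When do the two standard ways of weakening an algebraic structure agree? One can follow Segal \cite{Se}, describe the structure as a presheaf whose values split as products, and ask for these splittings only up to homotopy. Or one can describe the structure by an operad and pass to a cofibrant resolution. For commutative and for associative monoids, the agreement goes back to May--Thomason \cite{MT} and Thomason \cite{T}.

The \emph{hypermoment categories} of Berger \cite{B} provide a general setting for the question. Each such category $\CC$ has its own notion of operad. Algebras over the terminal $\CC$-operad are called \emph{$\CC$-monoids}, and their weakenings in the manner of Segal are called \emph{$\CC_\infty$-monoids}. The main theorem of \cite{B} identifies $\CC$-operads with $\CC^+$-monoids, where the \emph{plus construction} $\CC^+$ is a category of layered trees. It is used there to prove that $\CC$-operads are monadic over collections when $\CC$ is \emph{strongly extensional}. These are statements about strict structures. In his closing remark, Berger observes that for Joyal's category $\Theta_n$ both weakenings lead to $n$-fold loop spaces, by separate theorems \cite{Ba1,Ba2,B0}. He suggests that they agree for every strongly extensional $\CC$ \cite[Remark 3.20]{B}.

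We prove a homotopical form of the main theorem of \cite{B} which covers algebras as well as operads. For \emph{every} hypermoment category, simplicial $\CC$-operads have the homotopy theory of $(\CC^+)_\infty$-monoids (Theorem \ref{operads}). Under this equivalence, the algebras over a cofibrant operad correspond to the left fibrations over its nerve (Theorem \ref{algebras}). Our main result follows (Theorem \ref{main}): \emph{for every hypermoment category $\CC$, the algebras over a cofibrant replacement $Q$ of the terminal $\CC$-operad have the homotopy theory of $\CC_\infty$-monoids.} Removing strong extensionality matters, since that hypothesis already fails for $\Theta_2$ (Remark \ref{theta}).

We then remove the restriction to simplicial sets. The $\infty$-operad generated by $\CC^+$ is the discrete operad whose algebras are $\CC$-operads. The $\infty$-operad $\Ee_\CC$ generated by $\CC$ is the symmetrisation of $Q$ (Theorem \ref{anybase}). Together with Theorem \ref{wreath} this gives the following table, in which the first three rows are the motivating cases.

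\begin{center}\begin{tabular}{|c|c|c|}
\hline category & strongly extensional & symmetrisation of $Q$\\
\hline $\Gamma$ & yes & $E_\infty$\\
\hline $\Delta$ & yes & $E_1$\\
\hline $\Theta_n$ & not in general & $E_n$\\
\hline $\CC\wr\DD$ & not in general & $\Ee_\CC\otimes\Ee_\DD$\\
\hline $\CC^+$ & not in general & the operad for $\CC$-operads\\
\hline\end{tabular}\end{center}\vspace{1ex}

For $\CC=\Gamma$, the rectification of operads is due to Cisinski--Moerdijk \cite{CM} and, with one colour, Bergner--Hackney \cite{BH}. The passage to layered trees is due to Chu--Haugseng--Heuts \cite{CHH}. Dendroidal left fibrations were related to algebras by Heuts \cite{He}, and to $\Gamma$-spaces by Boavida de Brito--Moerdijk \cite{BM}. For general shapes, the closest result is that of Blom--Loubaton--Ruit \cite{BLR}. Extending work of Barwick \cite{Bar} and Kern \cite{Ke}, they identify $\infty$-operads over any algebraic pattern with complete Segal presheaves on its trees. That theorem compares two weak notions, whereas we compare a weak notion with a strict one, and we do not use it. Chu--Haugseng \cite{CH} compute free $\CC_\infty$-monoids under an extendability hypothesis, which is the counterpart of strong extensionality.

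As in the work of Badzioch \cite{Bad} and Bergner \cite{Ber}, our comparisons are tested on free objects. The difficulty is that without extensionality, trees cannot be inserted into the vertices of a tree. Our argument needs only one insertion, which is always available in a free operad: the outermost generator of a term can be split off at the root. This is modelled on Brown's collapsing scheme for the nerve of a monoid \cite{Br}. We organise it as a colimit over categories with initial objects, which takes care of degeneracies and automorphisms at once.\vspace{1ex}

The article is organised as follows.\vspace{1ex}

Section 1 fixes conventions and describes free operads and free algebras. The monadicity theorem of \cite{B} comes out without its extensionality hypothesis.

Section 2 contains the central combinatorial statement: up to Segal equivalence, the nerve of an algebra over a free operad is built from edges and generating corollas.

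Section 3 proves the comparison theorems for simplicial sets.

Section 4 passes to $\infty$-operads and treats wreath products.

Appendix A concerns one convention. We ask a $\CC_\infty$-monoid to be contractible on objects of cardinality zero, while \cite{B} asks it to be terminal there. This makes no difference for $\Gamma,\Delta,\Theta_n,\Omega,\Gamma_\updownarrow$ or any plus construction. In general our convention is necessary: with the other one, Theorem \ref{main} fails for a strongly extensional category with two objects.

\section{Trees, operads and algebras}

This section contains the strict theory. We recall the definitions of \cite{B} in the form in which they will be used, and then give normal forms for the elements of free operads and free algebras.

\subsection{Standing hypotheses}
A morphism $I\to J$ in Segal's category $\Gamma$ of finite sets assigns pairwise disjoint subsets of $J$ to the elements of $I$. Their union is its \emph{image}. The morphism is \emph{active} if its image is $J$, and \emph{inert} if the subsets are singletons. Throughout, $\CC$ is a small category equipped with
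\begin{itemize}
\item[(H1)] an orthogonal factorisation system (an \emph{active} morphism followed by an \emph{inert} one), and a functor $\el:\CC\to\Gamma$ preserving both classes;
\item[(H2)] an isomorphism-closed class of objects of cardinality one, the \emph{units}, such that each $\al\in\el(A)$ is the image of an inert morphism $i_\al:U_\al\to A$ out of a unit, unique up to unique isomorphism over $A$.
\end{itemize}
Hypermoment categories \cite[Definition 3.1]{B} are of this kind, ``essentially unique'' being read as unique up to unique isomorphism. We use none of their other properties, not even unitality. In the language of \cite{CH}, $\CC^\op$ is a cartesian pattern. Objects of cardinality zero are called \emph{nilobjects}.

We use the usual cancellation rules: if $gf$ and $g$ are inert then so is $f$, and if $gf$ and $f$ are active then so is $g$. By (H2), inert morphisms between units are invertible.

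\subsection{The plus construction}

\begin{dfn}
A \emph{tree} of height $m\geq0$ is a chain $T=(A_0\to\cdots\to A_m)$ of active morphisms in which $A_0$ is a unit. A morphism from $T$ to $S=(B_0\to\cdots\to B_n)$ is a pair $(\phi,f)$, where $\phi:[m]\to[n]$ is monotone and $f$ is a natural family of inert morphisms $f_i:A_i\to B_{\phi(i)}$. The category of trees is denoted $\CC^+$. Trees of height $0$ are called \emph{edges} and are identified with units. Trees of height $1$ are called \emph{corollas}.
\end{dfn}

In \cite{B} only the last object of a tree may be a nilobject. Like \cite{Bar,CHH,BLR} we impose no such restriction. It is not inherited by branches. It also discards the multiplications attached to active morphisms out of nilobjects, which for $\Theta_2$ are part of the structure of an operad.

\begin{lma}\label{lifts}Let $S=(B_0\to\cdots\to B_n)$ be a tree.
\begin{itemize}
\item[(i)] For $\phi:[m]\to[n]$ and $\be\in\el(B_{\phi(0)})$, there is a morphism $(\phi,f):T\to S$ with $f_0=i_\be$.
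\item[(ii)] A morphism $(\phi\chi,g):T'\to S$ factors as $(\phi,f)(\chi,h)$ through a morphism $(\phi,f):T\to S$ if and only if the image of $\el(g_0)$ lies in that of $\el(f_{\chi(0)})$. In this case $h$ is unique.
\item[(iii)] If $(\phi,f):T\to S$ satisfies $\phi(0)=0$, then all $f_i$ are invertible.
\end{itemize}\end{lma}

\begin{proof}
(i) Factor $U_\be\to B_{\phi(0)}\to B_{\phi(i)}$ as an active morphism $U_\be\to A_i$ followed by an inert morphism $f_i$. Orthogonality provides $A_i\to A_{i+1}$, which is active by cancellation.

(ii) The condition is clearly necessary. If it holds, (H2) gives a unique inert $h_0$ with $g_0=f_{\chi(0)}h_0$. Write $T'=A'_\bullet$. Then $h_i$ must be the diagonal filler for the active morphism $A'_0\to A'_i$ against the inert morphism $f_{\chi(i)}$. These fillers are inert by cancellation, and natural by uniqueness of fillers.

(iii) The morphism $f_0$ is inert between units, hence invertible. So $A_0\to A_i\to B_{\phi(i)}$ is active, and $f_i$ is both active and inert.
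\end{proof}

Let $T=A_\bullet$ have height $m$ and let $\al\in\el(A_i)$. Applying (i) to the interval $[i,m]$ gives the \emph{branch} $T_\al\to T$. For $i<m$ we call $v=(i,\al)$ a \emph{vertex}, and the interval $[i,i+1]$ gives its corolla $c_v\to T$. For $i=m$ we call the edge $U_\al\to T$ a \emph{leaf}.

Call $(\phi,f)$ active if $\phi$ preserves endpoints, and inert if $\phi$ is the inclusion of an interval. Let it send a vertex $(i,\al)$ to the set of vertices $(j,\be)$ with $\phi(i)\leq j<\phi(i+1)$ and $\be$ above $f_i(\al)$. By Lemma \ref{lifts}, $\CC^+$ then satisfies (H1) and (H2), with vertices as elements and corollas as units; cf.\ \cite[Proposition 3.5]{B}. Its nilobjects are the edges.

\subsection{Operads and algebras}
For a morphism $f:A\to B$ of $\CC$ and $\al\in\el(A)$, write $fi_\al=j_\al f_\al$ with $f_\al:U_\al\to B_\al$ active and $j_\al$ inert. The triple $(i_\al,f_\al,j_\al)$ is unique up to unique isomorphism. Given also $g:B\to C$, let $g^\al$ be the active part of $gj_\al$. There are canonical isomorphisms of corollas $(gf)_\al\cong g^\al f_\al$, and $(g^\al)_\be\cong g_\be$ for $\be\in f(\al)$.

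Let $\EE$ be a symmetric monoidal category with unit $I$. A \emph{collection} is an $\EE$-valued presheaf $P$ on the groupoid of corollas. We put $P[f]=\bigotimes_{\al\in\el(A)}P(f_\al)$. Up to canonical isomorphism this is independent of choices.

\begin{dfn}\label{operaddef}
A \emph{$\CC$-operad} is a collection $P$ with maps
$$\eta:I\to P(c)\quad(c\text{ invertible}),\qquad\mu:P(c)\otimes P[f]\to P(fc)\quad((c,f)\text{ a tree of height }2),$$
natural in isomorphisms of trees, such that
$$\mu(\eta;p)=p=\mu(p;\eta),\qquad\mu(\mu(p;q);r)=\mu(p;\mu(q;r)).$$
The unit axioms refer to the trees $(1,c)$ and $(c,1)$. For active $f,g$, the map $\mu:P[f]\otimes P[g]\to P[gf]$ is the tensor product of the multiplications for the trees $(f_\al,g^\al)$.

A \emph{$P$-algebra} is a presheaf $M$ on the groupoid of units together with unital and associative actions $P(c)\otimes M(A)\to M(U)$, natural in the corolla $c:U\to A$. Here $M(A)=\bigotimes_{\al\in\el(A)}M(U_\al)$.
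\end{dfn}

If $\CC$ is unital, corollas are determined by their targets. We then recover \cite[Definition 2.10]{B}, with equivariance read as naturality in isomorphisms of trees.

Let $P$ be an operad in sets. Its category of operators $\CC_P$ has the objects of $\CC$. Its morphisms are the pairs $(f,p)$ with $f$ in $\CC$ and \emph{label} $p\in P[f]$. The composite of $(f,p)$ and $(g,q)$ is $(gf,\mu(p;q))$, where the components of $q$ outside the image of $\el(f)$ are discarded. A $P$-algebra $M$ extends to a presheaf on $\CC_P$, whose category of elements we denote by $\CC_{P,M}$. A morphism of $\CC_{P,M}$ is called active if it lies over an active morphism of $\CC$. It is called inert if it has the form $(i,\eta)$ with $i$ inert.

The \emph{nerve} $N(P,M)$ assigns to a tree $T=A_\bullet$ the set of its lifts to $\CC_{P,M}$. Thus
\begin{equation}\label{nerve}
N(P,M)(T)=\prod_{v}P(c_v)\times\prod_{\al\in\el(A_m)}M(U_\al),
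\end{equation}
where $v$ runs through the vertices of $T$. Postcomposition with an inert morphism does not change labels. So for $(\phi,f):T\to S$ and a lift $\sigma$ of $S$, there is a unique lift $\tau$ of $T$ for which $f$ lifts to a natural family of inert morphisms $\tau\to\sigma\phi$. This makes $N(P,M)$ a presheaf on $\CC^+$. We write $NP$ if $M$ is terminal. For simplicial operads and algebras, nerves are formed degreewise.

\subsection{Free operads and free algebras}
Let $X$ be a set of generators, each $x\in X$ being equipped with a corolla $c_x:U_x\to A_x$. We define the set $F_X(c)$ of \emph{terms} over a corolla $c:U\to B$ inductively. A term is either
\begin{itemize}
\item the symbol $\eta$, provided that $c$ is invertible; or
\item a tuple $(x,\theta,f;t)$, where $x\in X$, $\theta:U\to U_x$ is invertible, $f:A_x\to B$ is active, $fc_x\theta=c$, and $t\in F_X[f]$.
\end{itemize}
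Isomorphisms of corollas act by composition with $\theta$ and $f$, so each stage of the induction is a collection. The \emph{weight} of a term is the number of occurrences of generators in it. For $g:B\to C$ active and $s\in F_X[g]$, define recursively
\begin{equation}\label{mult}
\mu(\eta;s)=s,\qquad\mu\big((x,\theta,f;t);s\big)=\big(x,\theta,gf;\mu(t;s)\big).
\end{equation}
We identify $x$ with the term $(x,1,1;\eta)\in F_X(c_x)$. This is the familiar construction of a free monoid as an object of lists \cite{Kel,FS}, applied to a substitution product like that of Lack \cite{La}.

\begin{lma}\label{free}
\begin{itemize}
\item[(i)] $F_X$ is the free $\CC$-operad on $X$, and the weight is additive under $\mu$.
\item[(ii)] An $F_X$-algebra is the same as a presheaf $M$ on the groupoid of units with arbitrary maps $x:M(A_x)\to M(U_x)$ for $x\in X$.
\item[(iii)] Let $K$ be a set with a unit $U_k$ for each $k\in K$, and let $M$ be the free $F_X$-algebra on generators $k\in M(U_k)$. As a presheaf,
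$$M=\coprod_{k\in K}\Iso(-,U_k)\ \sqcup\coprod_{x\in X,\ y\in M(A_x)}\Iso(-,U_x),$$
the summands being generated by the elements $k$ and $x(y)$.
\end{itemize}\end{lma}

\begin{proof}
The left unit axiom is part of (\ref{mult}). Naturality, the right unit axiom, associativity and additivity of the weight are immediate when the first argument is $\eta$. When it is $(x,\theta,f;t)$, formula (\ref{mult}) reduces each of them to the same statement for the components of $t$, which have smaller weight.

We have $(x,\theta,f;t)=\theta^*\mu(x;t)$. Given an operad $P$ and elements $p_x\in P(c_x)$, an operad map $e$ with $e(x)=p_x$ must therefore satisfy $e(\eta)=\eta$ and $e(x,\theta,f;t)=\theta^*\mu(p_x;e(t))$. These formulas define a map of collections. It is multiplicative by induction on the weight and associativity in $P$. This proves (i).

The same recursion, with the action on $M$ in place of $e$, proves (ii). By (ii), $M$ in (iii) is the initial algebra of the finitary endofunctor of presheaves given by the right hand side. It is therefore a fixed point, obtained by iterating this endofunctor from the empty presheaf.
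\end{proof}

A coloured symmetric operad is \emph{$\Sigma$-free} if no non-trivial permutation fixes an operation.

\begin{cor}\label{monadic}
There is a $\Sigma$-free operad $\Oo_\CC$ in sets, coloured by the corollas, whose algebras in any symmetric monoidal category $\EE$ are the $\CC$-operads in $\EE$. If $\EE$ is closed and cocomplete, then $\CC$-operads are monadic over collections.
\end{cor}

\begin{proof}
In each axiom for a $\CC$-operad, every variable occurs once on each side. So the axioms present a coloured operad $\Oo_\CC$. Its operations $(c_1,\dots,c_k)\to c$ are the elements of $F_{\{x_1,\dots,x_k\}}(c)$, where $c_{x_i}=c_i$, in which every generator occurs once. A permutation of the generators that fixes such a term fixes its outermost generator and each immediate subterm. By induction it is the identity.

The forgetful functor to collections is restriction along a map of operads which is bijective on colours. It thus has a left adjoint, reflects isomorphisms and preserves reflexive coequalisers. Beck's theorem applies.
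\end{proof}

Likewise, for a simplicial $\CC$-operad $P$, the axioms for a $P$-algebra present a simplicial operad $\Sym(P)$ coloured by the units. We call it the \emph{symmetrisation} of $P$. It has the same algebras as $P$. By Lemma \ref{free}(iii) and the argument just given, $\Sym(F_X)$ is $\Sigma$-free.

\begin{rmk}\label{theta}
Strong extensionality \cite[Definition 3.13]{B} requires every family of corollas $U_\al\to B_\al$, $\al\in\el(A)$, to be of the form $(f_\al)$ for an essentially unique active $f:A\to B$. Although \cite{B} counts $\Theta_2=\Delta\wr\Delta$ among the examples, it does not have this property. The object $A=([1];[2])$ has two elements. For an active morphism from $A$ to $([k];B_1,\dots,B_k)$, both corollas $f_\al$ have a target of the form $([k];\dots)$ with the same $k$. So the pair of targets $([1];[1])$ and $([2];[1],[1])$ does not occur.
\end{rmk}

\section{Nerves of free operads}

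The purpose of this section is to show that freeness survives the passage to homotopy coherent structures. We write $\Ss$ for the $\infty$-category of spaces and $\Pp(-)$ for presheaves of spaces. Limits and colimits are taken in the $\infty$-categorical sense. Trees are identified with the presheaves they represent.

\subsection{Segal conditions}

\begin{dfn}\label{segal}
A \emph{$\CC_\infty$-monoid} is a presheaf $Z\in\Pp(\CC)$ such that $Z(A)\to\prod_{\al\in\el(A)}Z(U_\al)$ is an equivalence for all $A$. These form a full subcategory $\Mon(\CC)$.

For $Z\in\Mon(\CC^+)$, a map $W\to Z$ in $\Pp(\CC^+)$ is a \emph{left fibration} if
$$W(T)\to Z(T)\times\prod_{\al\in\el(A_m)}W(U_\al)$$
is an equivalence for every tree $T=(A_0\to\cdots\to A_m)$. These form a full subcategory $\LFib(Z)$ of $\Pp(\CC^+)_{/Z}$.
\end{dfn}

Since $Z$ is contractible on edges, being a left fibration means being right orthogonal to the \emph{leaf inclusions} $\coprod_\al U_\al\to T$. By (\ref{nerve}), $NP$ lies in $\Mon(\CC^+)$ and $N(P,M)\to NP$ is a left fibration.

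Let $S=B_\bullet$ be a tree of positive height, with root corolla $c=(B_0\to B_1)$. Put
$$\partial S=B_0\sqcup\coprod_{\be\in\el(B_1)}S_\be,$$
the coproduct of the root edge and the branches above $c$. By Lemma \ref{lifts}(ii), $\partial S$ is the subpresheaf of $S$ consisting of those $(\phi,f)$ with $\phi=0$ or $\phi(0)>0$. In particular $\partial c$ consists of the root edge and the leaves of $c$. The \emph{grafting map} of $S$ is
$$\partial S\sqcup_{\partial c}c\longrightarrow S.$$
A presheaf on $\CC^+$ is \emph{Segal} if it is local with respect to all grafting maps. A map is a \emph{Segal equivalence} if $\Map(-,W)$ inverts it for every Segal presheaf $W$. Segal equivalences are stable under colimits and cobase change, and satisfy two-out-of-three.

\begin{lma}\label{leftsegal}
If $W\to Z$ is a left fibration, then $W$ and $Z$ are Segal.
\end{lma}

\begin{proof}
The space of maps from $\partial S\sqcup_{\partial c}c$ to $W$ is
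$$W(c)\times_{\prod_\be W(U_\be)}\prod_\be W(S_\be)\ \simeq\ Z(c)\times\prod_\be W(S_\be).$$
The vertices of $S$ are the root vertex and those of the $S_\be$. The leaves of $S$ are those of the $S_\be$. Hence $W(S)$ maps to this space by an equivalence. For $Z$, apply this to the identity of $Z$.
\end{proof}

\subsection{Splitting off the outermost generator}
Let $M$ be any $F_X$-algebra in sets, and put $W=N(F_X,M)$. An element of $W$ is a chain of active morphisms in $\CC_{F_X,M}$ starting over a unit. Its \emph{weight} is the total weight of its labels, which is also the weight of the label of its composite. Restriction does not increase the weight. So the elements of weight at most $k$ form a subpresheaf $W_k$.

The set $W_0(T)$ is empty unless all arrows of $T$ are invertible, and is then $M(A_0)$. By Lemma \ref{lifts}(iii), the category of morphisms from $T$ to edges is empty in the first case and a contractible groupoid in the second. Hence \emph{$W_0$ is the left Kan extension of $M$ from the groupoid of edges}. In particular it is a colimit of edges.

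Let $J$ be the set of pairs $j=(x,y)$ with $x\in X$ and $y\in M(A_x)$. Put $c_j=c_x$. Each $j$ defines a morphism
$$g_j=(c_x,x):(U_x,x(y))\to(A_x,y)$$
of $\CC_{F_X,M}$, that is, an element of $W(c_j)$. The definition of terms says exactly the following.
\begin{itemize}
\item[($*$)] An active morphism of $\CC_{F_X,M}$ starting over a unit either has weight $0$ and is an inert isomorphism, or has positive weight and is of the form $a\,g_j\,\theta$ for a unique triple consisting of an inert isomorphism $\theta$, an index $j\in J$ and an active morphism $a$.
\end{itemize}

\begin{prp}\label{key}
The following map, induced by the elements $g_j$, is a Segal equivalence:
$$W_0\ \sqcup_{\coprod_J\partial c_j}\ \coprod_Jc_j\longrightarrow W.$$
\end{prp}

\begin{proof}
For $j\in J$ and $k\geq1$ we define a subcategory $\Rr_k^j$ of the category of elements of $W$. Its objects are the pairs $(S,\sigma)$ such that $\sigma\in W_k(S)$ has first arrow $g_j$. Its morphisms are those $(\phi,f)$ for which $\phi(0)=0$, $\phi(1)=1$, and $f_0,f_1$ are identities. The object $(c_j,g_j)$ is initial in $\Rr_k^j$. Let $\Rr_k=\coprod_J\Rr_k^j$, and let $\Rr_0\subset\Rr_1$ be the discrete category of these initial objects.

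For a tree $T$ of height $m$, let $e(T,S)$ be the set of morphisms $(\phi,f):T\to S$ with $\phi(0)=0<\phi(m)$. The decomposition $S(T)=\partial S(T)\sqcup e(T,S)$ is natural in $(S,\sigma)\in\Rr_k$. Put
$$L_k=\colim_{(S,\sigma)\in\Rr_k}S,\qquad\partial L_k=\colim_{(S,\sigma)\in\Rr_k}\partial S.$$
For $k\geq1$ the elements $\sigma$ define a map $L_k\to W_k$. It takes $\partial L_k$ to $W_{k-1}$, because the root vertex of $\sigma$ has weight one. The map in the statement is $W_0\sqcup_{\partial L_0}L_0\to W$.\vspace{1ex}

\emph{Step 1: for $k\geq1$, the map $\colim_{\Rr_k}e(T,S)\to W_k(T)\setminus W_0(T)$ is an equivalence.}

Let $\tau=(\tilde A_0\to\cdots\to\tilde A_m)$ be an element of the target. The fibre over $\tau$ is the nerve of the category of triples $(S,\sigma,u)$ with $(S,\sigma)\in\Rr_k$, $u\in e(T,S)$ and $u^*\sigma=\tau$. We exhibit an initial object of this category.

Let $r<m$ be the largest index such that $\tilde A_0\to\tilde A_r$ has weight $0$. For $i\leq r$, the composite $a_i:\tilde A_0\to\tilde A_i$ is an inert isomorphism. Write $\tilde A_0\to\tilde A_{r+1}$ as $a\,g_j\,\theta$ according to ($*$), and consider the chain
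$$\sigma_\tau=\big(\ \cdot\xrightarrow{\ g_j\ }\cdot\xrightarrow{\ a\ }\tilde A_{r+1}\to\cdots\to\tilde A_m\big).$$
It has the same weight as $\tau$, so it is an object of $\Rr_k^j$. Define $u_\tau:\tau\to\sigma_\tau$ as follows. An index $i\leq r$ goes to $0$, with component $\theta a_i^{-1}$. An index $i>r$ goes to $i-r+1$, with the identity as component.

Let $(S,\sigma,u)$ be any triple, with $u=(\phi,f)$ and with $\sigma=\tilde B_\bullet$ in $\Rr_k^{j'}$. By Lemma \ref{lifts}(iii), the $f_i:\tilde A_i\to\tilde B_{\phi(i)}$ are inert isomorphisms. Hence $\tilde A_0\to\tilde A_i$ and $\tilde B_0\to\tilde B_{\phi(i)}$ have the same weight, and so $\phi(i)=0$ if and only if $i\leq r$. Denote by $b$ the composite $\tilde B_1\to\tilde B_{\phi(r+1)}$. Naturality of $f$ gives
$$a\,g_j\,\theta=(f_{r+1}^{-1}b)\,g_{j'}\,f_0.$$
By ($*$) we get $j'=j$, $f_0=\theta$ and $f_{r+1}a=b$. Therefore
$$0\mapsto0,\qquad1\mapsto1,\qquad i-r+1\mapsto\phi(i)\quad(i>r),$$
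with components $1$, $1$ and $f_i$, is a morphism $v:\sigma_\tau\to\sigma$ in $\Rr_k^j$. It satisfies $vu_\tau=u$, since $f_ia_i=f_0=\theta$ for $i\leq r$. It is the only such morphism: its values at $0$ and $1$ are prescribed by the definition of $\Rr_k^j$, and the others by the equation $vu_\tau=u$.\vspace{1ex}

\emph{Step 2: attaching maps.}

By Step 1, $L_k(T)\simeq\partial L_k(T)\sqcup(W_k(T)\setminus W_0(T))$ for $k\geq1$, compatibly with increasing $k$. For $k=1$ this shows that
\begin{equation}\label{first}W_1\simeq W_0\sqcup_{\partial L_1}L_1.\end{equation}
For $k\geq2$, put $D_k=\partial L_k\sqcup_{\partial L_{k-1}}L_{k-1}$. This presheaf maps to $W_{k-1}$, and $D_k(T)\to L_k(T)$ is the inclusion of a summand with complement $W_k(T)\setminus W_{k-1}(T)$. Hence
\begin{equation}\label{next}W_k\simeq W_{k-1}\sqcup_{D_k}L_k.\end{equation}

\emph{Step 3: Segal equivalences.}

The grafting maps $\partial S\sqcup_{\partial c_j}c_j\to S$ are natural on $\Rr_k^j$. This category has an initial object, so the colimit of a constant diagram on it is the constant value. Taking colimits and summing over $j$, we find that
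$$s_k:\partial L_k\sqcup_{\partial L_0}L_0\to L_k$$
is a Segal equivalence. By (\ref{first}), the map $W_0\sqcup_{\partial L_0}L_0\to W_1$ is a cobase change of $s_1$. For $k\geq2$, the map $s_k$ is a cobase change of $s_{k-1}$ followed by $D_k\to L_k$. So $D_k\to L_k$ is a Segal equivalence, and by (\ref{next}) so is $W_{k-1}\to W_k$. Finally, $W$ is the colimit of the $W_k$.
\end{proof}

\section{Rectification}

We now apply Proposition \ref{key} twice. The terminal algebra gives the comparison of operads, and free algebras give the comparison of algebras.

\subsection{A recognition principle}
Let $\Aa$ be the category of simplicial algebras over a simplicial algebraic theory with set of sorts $I$. It has a simplicial model structure whose weak equivalences and fibrations are those of the underlying simplicial sets \cite[Section 7]{R}. This applies to simplicial $\CC$-operads, sorted by the corollas, and to the algebras over one of them, sorted by the units. Cofibrancy refers to these model structures. By the \emph{homotopy theory} of $\Aa$ we mean the associated $\infty$-category $\Aa_\infty$. The following is a standard consequence of the Barr--Beck--Lurie theorem.

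\begin{lma}\label{recognition}
Let $\Mm$ be an $\infty$-category with geometric realisations, and let $V:\Mm\to\Ss^I$ be a conservative functor preserving them. Let $N:\Aa_\infty\to\Mm$ be a functor over $\Ss^I$. Suppose that for every $I$-indexed family $K$ of simplicial sets, with free algebra $FK$, the map
$$\Map(NFK,Z)\to\Map(K,VZ)$$
is an equivalence for all $Z\in\Mm$. Then $N$ is an equivalence.
\end{lma}

\begin{proof}
The forgetful functor $\Aa_\infty\to\Ss^I$ is conservative and has the left adjoint $F$. It preserves geometric realisations. Indeed, a simplicial object of $\Aa_\infty$ is represented by a Reedy cofibrant simplicial object of $\Aa$, and realisation in $\Aa$ is given by the diagonal. By hypothesis $V$ has the left adjoint $NF$. Thus both functors to $\Ss^I$ are monadic and $N$ identifies the monads; see \cite[Corollary 4.7.3.16]{HA}.
\end{proof}

Geometric realisations of spaces commute with finite products. So the conditions on $V$ hold for $\Mon(\CC^+)$ with evaluation at the corollas, and for $\LFib(Z)$ with evaluation at the edges. By (\ref{nerve}), nerves preserve all weak equivalences.

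\subsection{Operads and their algebras}

\begin{thm}\label{operads}
The nerve induces an equivalence from the homotopy theory of simplicial $\CC$-operads to $\Mon(\CC^+)$.
\end{thm}

\begin{proof}
Let $Z\in\Mon(\CC^+)$ and let $X$ be a set of generators. Apply Proposition \ref{key} to the terminal algebra, for which $J=X$. The presheaves $W_0$ and $\partial c_x$ are colimits of edges, so their spaces of maps to $Z$ are contractible. As $Z$ is Segal, we get
$$\Map(NF_X,Z)\simeq\prod_{x\in X}Z(c_x).$$
If $X$ is a simplicial set of generators, the free operad is $F_{X_n}$ in degree $n$. Its nerve is the geometric realisation of the $NF_{X_n}$. Taking the limit over $\Delta$ of the equivalences above gives the hypothesis of Lemma \ref{recognition}.
\end{proof}

\begin{thm}\label{algebras}
For every cofibrant simplicial $\CC$-operad $P$, the functor $N(P,-)$ induces an equivalence from the homotopy theory of simplicial $P$-algebras to $\LFib(NP)$.
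\end{thm}

\begin{proof}
Call a map of presheaves \emph{anodyne} if it is left orthogonal to all left fibrations. Anodyne maps are stable under composition, cobase change, colimits and retracts. They include the leaf inclusions and, by Lemma \ref{leftsegal}, the Segal equivalences.

Let $K$ be a family of simplicial sets indexed by the units, and let $M$ be the free $P$-algebra on $K$. It suffices to show that
\begin{equation}\label{generators}
\coprod_UK(U)\times U\longrightarrow N(P,M)
\end{equation}
is anodyne. Indeed, $NP$ is terminal on edges. So for every left fibration $W'\to NP$ we then get $\Map_{NP}(N(P,M),W')\simeq\prod_U\Map(K(U),W'(U))$, and Lemma \ref{recognition} applies.

Assume first that $P=F_X$, and that $X$ and $K$ are discrete. Let $Y$ be the source of the map in Proposition \ref{key}. Since $Y\to N(P,M)$ is anodyne, we need only show that $\coprod_KU_k\to Y$ is anodyne.

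By Lemma \ref{free}(iii), the left Kan extension $W_0$ is a coproduct of edges indexed by $K\sqcup J$. Give the elements of $K$ depth $0$. Give $j=(x,y)\in J$ the least positive depth exceeding the depths of the summands which contain the components of $y$. This is well defined by the inductive construction of $M$. The attaching map $\partial c_j\to W_0$ identifies the root edge of $c_j$ with the summand indexed by $j$. It takes the leaves of $c_j$ to summands of smaller depth.

Let $Y_d$ be the pushout defined like $Y$, using only the edges and corollas of depth at most $d$. Then $Y_0=\coprod_KU_k$ and $Y=\colim Y_d$. Moreover, $Y_d$ is obtained from $Y_{d-1}$ by attaching the corollas of depth $d$ along their leaf inclusions. Thus $Y_0\to Y$ is anodyne.

Next let $P$ be a cell complex, and let $K$ be arbitrary. Attaching a cell adjoins free generators in each simplicial degree, so each $P_n$ is of the form $F_X$. Also $M_n$ is the free $P_n$-algebra on $K_n$. Hence (\ref{generators}) is a geometric realisation of anodyne maps. Finally, a cofibrant operad is a retract of a cell complex, and (\ref{generators}) is natural in $P$.
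\end{proof}

\subsection{Homotopy monoids}
Let $\lambda:\CC^+\to\CC$ take a tree to its last object, and a morphism $(\phi,f)$ to the composite $A_m\to B_{\phi(m)}\to B_n$. It plays the role of the leaf functor of \cite{BM}. We denote the terminal presheaf on $\CC^+$ by $1$.

\begin{prp}\label{leaves}
Restriction along $\lambda$ is an equivalence $\Mon(\CC)\to\LFib(1)$.
\end{prp}

\begin{proof}
By Definition \ref{segal}, $\lambda^*$ takes $\Mon(\CC)$ to $\LFib(1)$. It is conservative on $\Mon(\CC)$, since it retains the values at units.

Let $W\in\LFib(1)$ and $B\in\CC$. The value $\lambda_*W(B)$ of the right Kan extension is the limit of the presheaf $W$ on the category $\Kk$ of pairs $(A_\bullet,\,g:A_m\to B)$. Let $\Kk'\subset\Kk$ be the subcategory whose objects have $g$ inert and whose morphisms preserve the last index.

The inclusion of $\Kk'$ has a left adjoint. Given $(A_\bullet,g)$, factor $g$ as an active morphism $a:A_m\to A'$ followed by an inert morphism $i$, and append $a$ to the tree. Consider a morphism $(\phi,f)$ from $(A_\bullet,g)$ to an object $(B_\bullet,i')$ of $\Kk'$. By orthogonality there is a unique $d:A'\to B_n$ with $da=\lambda(\phi,f)$ and $i'd=i$, and $d$ is inert by cancellation. So $(\phi,f)$ extends uniquely to a morphism of $\Kk'$ out of $(A_0\to\cdots\to A_m\to A',\,i)$. Right adjoints are cofinal, hence the limit can be computed on $\Kk'$.

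Let $\Kk''\subset\Kk'$ be the full subcategory of edges. It is equivalent to the set $\el(B)$. For $(A_\bullet,i)\in\Kk'$, the comma category $\Kk''\downarrow(A_\bullet,i)$ is equivalent to the set $\el(A_m)$ of leaves. The left fibration condition therefore says that $W|_{\Kk'}$ is right Kan extended from $\Kk''$. We conclude that the projections induce an equivalence
$$\lambda_*W(B)\simeq\prod_{\be\in\el(B)}W(U_\be).$$
Taking for $B$ a unit shows that the counit $\lambda^*\lambda_*W\to W$ is an equivalence on edges. For general $B$ it then shows that $\lambda_*W\in\Mon(\CC)$. So the counit is a map in $\LFib(1)$, and hence an equivalence. An adjunction with invertible counit and conservative left adjoint is an equivalence.
\end{proof}

\begin{thm}\label{main}
Let $\CC$ be any hypermoment category, or more generally any category satisfying \emph{(H1)} and \emph{(H2)}. Let $Q$ be a cofibrant replacement of the terminal simplicial $\CC$-operad. Then the homotopy theory of simplicial $Q$-algebras is equivalent to the $\infty$-category $\Mon(\CC)$ of $\CC_\infty$-monoids. The equivalence takes $M$ to $\lambda_*N(Q,M)$ and preserves the values at units.
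\end{thm}

\begin{proof}
By (\ref{nerve}), $NQ\to1$ is an equivalence. Combine Theorem \ref{algebras} with Proposition \ref{leaves}.
\end{proof}

\section{Derived symmetrisation}

An $\infty$-operad is determined by its monad on spaces. In this section we use this to extend Theorems \ref{operads} and \ref{main} to arbitrary symmetric monoidal $\infty$-categories.

\subsection{Arbitrary coefficients}
We use Lurie's $\infty$-operads \cite{HA}, which are $\infty$-categories over $\Gamma^\op$. A simplicial operad is regarded as an $\infty$-operad through the operadic nerve of a fibrant replacement. For an $\infty$-operad $\Vv$, let $\Alg_\CC(\Vv)$ be the $\infty$-category of functors $\CC^\op\to\Vv^\otimes$ over $\Gamma^\op$ which preserve inert morphisms. When $\Vv$ is symmetric monoidal, these are the $\CC_\infty$-monoids in $\Vv$.

A fibrant replacement of $\CC^\op$ among $\infty$-preoperads \cite[Section 2.1.4]{HA} gives the \emph{$\infty$-operad $\Ee_\CC$ generated by $\CC$}. It satisfies $\Alg_{\Ee_\CC}(\Vv)\simeq\Alg_\CC(\Vv)$ for all $\Vv$. Every colour of $\Ee_\CC$ is equivalent to the image of a unit. Indeed, $\CC^\op$ maps into the full suboperad spanned by these images, so the identity of $\Ee_\CC$ factors through that suboperad.

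We use three known results.
\begin{itemize}
\item[(a)] If $\Vv$ is cartesian monoidal, then $\Alg_\CC(\Vv)$ is equivalent to the $\infty$-category of $\Vv$-valued presheaves on $\CC$ satisfying the product condition of Definition \ref{segal} \cite[Proposition 5.1]{CH}.
\item[(b)] For a $\Sigma$-free simplicial coloured operad $\Oo$, the homotopy theory of simplicial $\Oo$-algebras is equivalent to $\Alg_\Oo(\Ss)$ \cite[Section 7]{PS}.
\item[(c)] Let $\Oo,\Oo'$ be $\infty$-operads, each with a family of colours indexed by a set $I$ and meeting every equivalence class of colours. If $\Alg_\Oo(\Ss)$ and $\Alg_{\Oo'}(\Ss)$ are equivalent over $\Ss^I$, then $\Oo\simeq\Oo'$ compatibly with these families. This follows from Haugseng's equivalence between pinned $\infty$-operads and analytic monads \cite{Ha}.
\end{itemize}
The equivalences in (a) and (b) preserve underlying objects.

\begin{thm}\label{anybase}
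Let $Q$ be a cofibrant replacement of the terminal simplicial $\CC$-operad. There are equivalences of $\infty$-operads
$$\Ee_{\CC^+}\simeq\Oo_\CC\qquad\text{and}\qquad\Ee_\CC\simeq\Sym(Q).$$
Hence $\Alg_{\CC^+}(\Vv)\simeq\Alg_{\Oo_\CC}(\Vv)$ and $\Alg_\CC(\Vv)\simeq\Alg_{\Sym(Q)}(\Vv)$ for every symmetric monoidal $\infty$-category $\Vv$.
\end{thm}

\begin{proof}
The operad $\Oo_\CC$ is $\Sigma$-free by Corollary \ref{monadic}. The operad $Q$ maps to a degreewise free $\CC$-operad. So $\Sym(Q)$ maps to a $\Sigma$-free operad and is itself $\Sigma$-free. By (a) and (b), Theorems \ref{operads} and \ref{main} give equivalences
$$\Alg_{\Ee_{\CC^+}}(\Ss)\simeq\Alg_{\Oo_\CC}(\Ss)\qquad\text{and}\qquad\Alg_{\Ee_\CC}(\Ss)\simeq\Alg_{\Sym(Q)}(\Ss).$$
They preserve the values at corollas and at units respectively. Now apply (c).
\end{proof}

For an ordinary symmetric monoidal category $\Vv$, the first equivalence compares $\CC^+$-monoids with $\CC$-operads, as in \cite[Theorem 3.6]{B}. The additional information is that all spaces of operations of $\Ee_{\CC^+}$ are discrete, whatever automorphisms $\CC$ may have.

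\subsection{Wreath products}
Let $\CC$ and $\DD$ satisfy (H1) and (H2). As in \cite[Definition 2.7]{B}, an object $(A;B_\al)$ of $\CC\wr\DD$ consists of $A\in\CC$ and objects $B_\al\in\DD$ for $\al\in\el(A)$. A morphism to $(A';B'_{\al'})$ consists of $f:A\to A'$ and morphisms $B_\al\to B'_{\al'}$ for $\al'\in f(\al)$. Active and inert morphisms are defined componentwise. Then $\CC\wr\DD$ satisfies (H1) and (H2). Its elements are the pairs $(\al,\be)$ with $\be\in\el(B_\al)$, and its units are the pairs of units.

For perfect operator categories, Barwick \cite{Bar} showed that wreath products correspond to Boardman--Vogt tensor products. Here is the corresponding statement about strict resolutions. We write $Q_\CC$ for a cofibrant replacement of the terminal $\CC$-operad.

\begin{thm}\label{wreath}
There is an equivalence $\Sym(Q_{\CC\wr\DD})\simeq\Sym(Q_\CC)\otimes\Sym(Q_\DD)$, where $\otimes$ is the tensor product of $\infty$-operads.
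\end{thm}

\begin{proof}
By Theorem \ref{anybase} we must show that $\Ee_{\CC\wr\DD}\simeq\Ee_\CC\otimes\Ee_\DD$. By (a) and the universal property of the tensor product, algebras in $\Ss$ over the right hand side are the presheaves on $\CC\times\DD$ satisfying the product condition in each variable. Denote their $\infty$-category by $\Mm$. As before, pairs of units exhaust the colours of the tensor product. Define $\delta:\CC\times\DD\to\CC\wr\DD$ by $\delta(A,B)=(A;B,\dots,B)$. By (c), it suffices to show that the conservative functor $\delta^*:\Mon(\CC\wr\DD)\to\Mm$ is an equivalence.

For $Z\in\Mm$, the space $\delta_*Z(A;B_\al)$ is the limit of the $Z(A',B')$ over the category $\Kk$ of data
$$f:A'\to A,\qquad B'\in\DD,\qquad B'\to B_\al\ \text{ for all }\al\text{ in the image of }\el(f).$$
The full subcategory $\Kk'$ on which $f$ is inert is reflective: replace $f$ by its inert part. So the limit can be computed on $\Kk'$. Let $\Kk''\subset\Kk'$ be the full subcategory on which $A'$ is a unit. Its comma category over an object of $\Kk'$ is equivalent to $\el(A')\times\DD_{/B'}$. The product condition in the first variable thus says that $Z|_{\Kk'}$ is right Kan extended from $\Kk''$. Since $\Kk''\simeq\coprod_\al\DD_{/B_\al}$, we obtain
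$$\delta_*Z(A;B_\al)\simeq\prod_\al Z(U_\al,B_\al)\simeq\prod_\al\prod_{\be\in\el(B_\al)}Z(U_\al,U_\be).$$
As in Proposition \ref{leaves}, it follows that $\delta_*Z$ lies in $\Mon(\CC\wr\DD)$ and that the counit is invertible.
\end{proof}

\begin{rmk}
The operad $\Sym(Q_\Delta)$ is an $E_1$-operad, and $\Theta_n$ is the $n$-fold wreath power of $\Delta$ \cite{B0}. By Dunn--Lurie additivity \cite[Theorem 5.1.2.2]{HA}, $\Sym(Q_{\Theta_n})$ is therefore an $E_n$-operad. Batanin \cite{Ba1} reached this conclusion for reduced $n$-operads by means of compactified configuration spaces. The example also shows that in Theorem \ref{main} it would not suffice to ask that $Q$ be contractible with free actions of the automorphism groups. The terminal $\Theta_2$-operad has these properties, and its algebras are strictly commutative monoids.
\end{rmk}

\appendix
\section{Reduced presheaves}

In \cite[Definition 2.12]{B}, a $\CC_\infty$-monoid is a simplicial presheaf which is also \emph{reduced}, meaning that its values at nilobjects are terminal. In this appendix we compare this convention with Definition \ref{segal}. Reduced presheaves are the algebras over an algebraic theory sorted by the objects of $\CC$. So reduced simplicial presheaves have a homotopy theory in the sense of Section 3. Let $\Mon^{red}(\CC)$ be its full subcategory of presheaves satisfying the product conditions up to weak equivalence. Let $\iota:\Nil\to\CC$ be the inclusion of the full subcategory of nilobjects.

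\begin{prp}\label{reduced}
Suppose that for every $A$, all components of $A\downarrow\Nil$ are weakly contractible. Then $\Mon^{red}(\CC)\to\Mon(\CC)$ is an equivalence.
\end{prp}

\begin{proof}
Let $\Mm\subset\Pp(\CC)$ consist of the presheaves which are contractible on nilobjects. It is closed under geometric realisations. It suffices to show that the homotopy theory of reduced simplicial presheaves is equivalent to $\Mm$, and we use Lemma \ref{recognition}. By passage to realisations we need only consider discrete families of generators.

Let $Y$ be a coproduct of representables. Its reflection into $\Mm$ is the pushout $Y\sqcup_{\iota_!\iota^*Y}\iota_!1$. The free reduced presheaf on $Y$ is $\pi_0$ of this pushout. We must therefore show that the pushout is discrete. The presheaf $\iota_!1$ is discrete by hypothesis, so it is enough that $\iota_!\iota^*Y\to Y$ be a monomorphism.

We may take $Y$ to be represented by $B$. The fibre over $g:A\to B$ is then the nerve of the category of factorisations $g=vu$ through a nilobject. Suppose this category is non-empty. Then $\el(g)$ has empty image, so the active/inert factorisation of $g$ passes through a nilobject. The factorisations with $u$ active form a coreflective subcategory. By orthogonality, the active/inert factorisation is terminal in that subcategory. Hence the fibre is contractible.
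\end{proof}

The hypothesis holds for $\Gamma$, $\Delta$ and $\Theta_n$, which have a terminal object that is a nilobject. It holds for the dendroidal category $\Omega$ and the category $\Gamma_\updownarrow$ of directed graphs, for which $\Nil$ is trivial. It holds for every plus construction, since there $T\downarrow\Nil$ is empty or a contractible groupoid. In all these cases Theorem \ref{main} is true with either convention. Some hypothesis is needed, however.

\begin{exm}
Let $G$ be a non-trivial finite group. Let $\CC$ have a nilobject $O$ with endomorphism monoid $G$, and a unit $U$ which is initial and receives no morphism from $O$. Declare all morphisms active and the isomorphisms inert. This is a unital hypermoment category. It is strongly extensional, since the only inert morphism out of a unit is $1_U$, and all morphisms out of $O$ are invertible.

A reduced simplicial presheaf on $\CC$ is a pointed simplicial set, so $\Mon^{red}(\CC)$ has a zero object. On the other hand, $\CC^\op$ is the right cone on the groupoid $BG$. Hence $\Mon(\CC)$ is the $\infty$-category of spaces under $BG$, which has no zero object. By Theorem \ref{main}, the homotopy theory of $Q$-algebras is not equivalent to $\Mon^{red}(\CC)$.
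\end{exm}

\end{document}
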